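\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Eigenlines and nonorientable surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a closed nonorientable surface. Baird proved, using
Yang-Mills Morse theory and GKM-sheaves, that $Hom(\pi_1(\Sigma),SU(3))$ is
equivariantly formal under conjugation, and he found its equivariant
cohomology ring. We give a short proof of these results that uses neither
theory. After trading a square root for an eigenline, everything reduces to
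the equation $k^2v=w$ for a single matrix $k\in SU(3)$, which is solved by
linear algebra. The proof of formality also covers a punctured surface with
any prescribed holonomy.
\end{abstract}

\section{Introduction}

\subsection{Representation varieties}

Let $G$ be a compact connected Lie group. A $G$-space $X$ is
\emph{equivariantly formal} when the $H^*(BG)$-module $H_G^*(X)$ is free.
(Coefficients are complex throughout.) The goal of this paper is an
elementary proof of the following theorem of Baird
\cite[Theorem 1.2]{gkm}.

\begin{thm}\label{main}
For $g\geq 0$, let $\pi$ be the fundamental group of a connected sum of
$g+1$ real projective planes. The conjugation action of $SU(3)$ on
$Hom(\pi,SU(3))$ is equivariantly formal, and its equivariant Poincar\'e
series is\footnote{The statement in the arXiv version of \cite{gkm} has an
extra factor $1-t^2$ in the denominator. This is a misprint: the proof in
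\cite[\S 4.3]{gkm} arrives at (\ref{series}). One can also check the case
$g=0$, where the space is $pt\sqcup\C P^2$.}
\begin{equation}\label{series}
\frac{(1+t^3+t^5+t^8)^g+(1+t^2+t^4)(t^3+2t^4+t^5)^g}{(1-t^4)(1-t^6)}.
\end{equation}
\end{thm}

We also recover Baird's description of the cup product
(Theorem \ref{ring}), and we extend Theorem \ref{main} to a punctured surface
(Theorem \ref{punctured}).

Formula (\ref{series}) originates as a conjecture of Ho and Liu \cite{hl}.
Baird settled the cases $g\leq 1$ in \cite{klein}. His proof for general $g$,
the only earlier one we know of, has three stages. The group $SU(2)$ is
treated in \cite{su2}. This is used in \cite{anti} to show that the rank three
Yang-Mills stratification is antiperfect, which yields the series and the
absence of torsion. Finally, \cite{gkm} constructs the GKM-sheaf of the
representation variety, shows that its Weyl invariant global sections form a
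free module, and compares the two Poincar\'e series. More recently, Vogel
\cite[\S 4.4]{vogel} recomputed the $SU(2)$ Betti numbers from the direct
image of the constant sheaf under the squaring map. None of these results is
used below.

\subsection{Strategy}

A representation is a solution of $k_0^2k_1^2\cdots k_g^2=\id$ in $SU(3)$. We
bound the Betti numbers of the solution space in three steps.

\begin{enumerate}
\item We eliminate $k_0$. The cohomology splits into $H^*(SU(3)^g)$ and the
cohomology of the space of tuples $(k_1,\dots,k_g)$ equipped with an
eigenline of $k_1^2\cdots k_g^2$, twisted by the square root of the
eigenvalue.
\item We follow the eigenline as the matrices $k_j^2$ act on it in turn. The
matrices whose square moves one given line to a \emph{different} given line
form a copy of $S^1\times S^3$ with no twisted cohomology. So we may assume
that every $k_j^2$ preserves the line, and the variables separate.
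\item The matrices whose square preserves a given line map to a M\"obius band
with $3$-spheres as fibres. Each variable therefore contributes at most
$t^3+2t^4+t^5$.
\end{enumerate}
The resulting upper bound equals the lower bound supplied by the fixed points
of a maximal torus, and the theorem follows.

Several ideas here are due to Baird. Matching an upper bound against the
fixed point set is the method of \cite{su2,klein}. Step 1 adapts the
cohomological covering maps of \cite{commuting,su2} (see also the account of
his thesis in \cite[\S 4.1]{gkm}), and its splitting by characters appears for
GKM-sheaves in \cite[\S 4]{gkm}. The exact sequence in Step 3 is a relative
of one in \cite{klein}, whose coboundary map was determined there with the
help of Yang-Mills theory. The main new ingredient is Step 2.

\section{Cohomological tools}

This section lists the standard facts that we need. They are applied to
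compact semialgebraic sets and their quotients by finite groups, for which
singular and sheaf cohomology agree. We write $P_t$ for Poincar\'e series.
Inequalities between series are meant coefficient by coefficient.

\subsection{Ordinary and twisted cohomology}

The transfer and the Vietoris-Begle theorem \cite[II.19.2, II.11.7]{bredon}
combine to give the following.

\begin{enumerate}
\item[(A)] Let a finite group $\Gamma$ act on $X$ and let
$\rho:X\rightarrow Z$ be an invariant map. If every $\rho^{-1}(z)/\Gamma$ has
the cohomology of a point, then $\rho^*:H^*(Z)\rightarrow H^*(X)^{\Gamma}$ is
an isomorphism.
\end{enumerate}

A map $u:X\rightarrow U(1)$ determines a double cover
$$\hat{X}:=\{(x,\lambda)\in X\times U(1)~|~\lambda^2=u(x)\}$$
with deck transformation $\sigma(x,\lambda)=(x,-\lambda)$. The \emph{twisted
cohomology} $H^*(X;u)$ is the $(-1)$-eigenspace of $\sigma$ on
$H^*(\hat{X})$. Equivalently, it is cohomology with coefficients in the
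pullback by $u$ of the rank one local system on $U(1)$ with monodromy $-1$.
Up to isomorphism it is unchanged when $u$ is multiplied by a constant, and
it equals $H^*(X)$ when $u$ has a continuous square root.

\begin{enumerate}
\item[(B)] The twisted cohomology of $U(1)$ with respect to the identity map
is zero. There is a K\"unneth isomorphism
$H^*(X_1\times X_2;u_1u_2)\cong H^*(X_1;u_1)\otimes H^*(X_2;u_2)$.
\item[(C)] Let $\rho:X\rightarrow Z$ be a map and $Z'\subseteq Z$ a closed
subset. If $H^*(\rho^{-1}(z);u)=0$ for all $z\notin Z'$, then restriction
$H^*(X;u)\rightarrow H^*(\rho^{-1}(Z');u)$ is an isomorphism.
\end{enumerate}
For (C), recall that the stalks of the Leray sheaves of a proper map are the
cohomology groups of its fibres \cite[Chapter IV]{bredon}. Hence restriction
is an isomorphism on the second page of the Leray spectral sequence.

\subsection{Equivariant cohomology}

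Let $G$ be a compact connected Lie group with maximal torus $T$. If the data
in (A) or (C) are $G$-equivariant, then the conclusion also holds for
$H_G^*$, by comparing Serre spectral sequences over $BG$. We detect formality
using Borel's criterion \cite[IV.5.5]{borel}, which we state together with
its usual consequences.

\begin{enumerate}
\item[(D)] Let $X$ be a compact, invariant, real algebraic subset of a
$G$-representation. Then $\dim H^*(X)\geq\dim H^*(X^T)$. If equality holds,
then $$H_G^*(X)\cong H^*(X)\otimes H^*(BG)$$ as graded $H^*(BG)$-modules, the
map $H_G^*(X)\rightarrow H^*(X)$ is surjective, and the map
$H_G^*(X)\rightarrow H_T^*(X^T)$ is injective.
\end{enumerate}

\section{Representation varieties for a punctured surface}

From now on $K=SU(3)$. Let $T$ be its diagonal torus, $W=S_3$ the Weyl group,
and $T_2\subset T$ the group of four diagonal matrices with entries $\pm1$.
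Let $e=(0,0,1)\in\C^3$ and let $L\cong U(2)$ be the stabilizer of the line
$\C e$, so that $K/L=\C P^2$. The Weyl group of $L$ is generated by
$\tau:=(1\,2)\in W$.

For $c\in T$ and $g\geq0$, set
$$\Rep_c:=\{(k_0,\dots,k_g)\in K^{g+1}~|~k_0^2k_1^2\cdots k_g^2=c\}.$$
The centralizer $Z_K(c)$, which is connected, acts on $\Rep_c$ by
conjugation. The standard presentation of $\pi$ identifies $Hom(\pi,K)$ with
$\Rep:=\Rep_{\id}$.

\subsection{Main result}

Let $F_c\subseteq\C P^2$ be the set of eigenlines of $c$. It is $\C P^2$, or
$\C P^1\sqcup pt$, or three points. In each case its components are simply
connected and $\dim H^*(F_c)=3$.

\begin{thm}\label{punctured}
For all $c\in T$ and $g\geq0$, the $Z_K(c)$-space $\Rep_c$ is equivariantly
formal, and
$$P_t(\Rep_c)=(1+t^3+t^5+t^8)^g+P_t(F_c)(t^3+2t^4+t^5)^g.$$
\end{thm}

Theorem \ref{main} is the case $c=\id$, because
$P_t(BK)=1/\big((1-t^4)(1-t^6)\big)$.

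\subsection{Fixed points}

A tuple is fixed by $T$ exactly when its entries are diagonal. The map
$(k_0,\dots,k_g)\mapsto(k_0k_1\cdots k_g;\,k_1,\dots,k_g)$ therefore gives a
homeomorphism
\begin{equation}\label{fixed}
\Rep_c^T\cong\{h\in T~|~h^2=c\}\times T^g.
\end{equation}
The first factor has four elements, so $\dim H^*(\Rep_c^T)=4^{g+1}$.

\subsection{Square roots and eigenlines}

For $\kk=(k_1,\dots,k_g)\in K^g$ put $\mu(\kk):=k_1^2\cdots k_g^2c^{-1}$. The
equation of $\Rep_c$ then reads $k_0^{-2}=\mu(\kk)$. Define
$$E:=\{(\kk,\ell)\in K^g\times\C P^2~|~\mu(\kk)\ell=\ell\},$$
and let $u:E\rightarrow U(1)$ be the eigenvalue of $\mu(\kk)$ on $\ell$.

\begin{prop}\label{split}
There is a graded isomorphism $H^*(\Rep_c)\cong H^*(K^g)\oplus H^*(E;u)$, and
a compatible one in $Z_K(c)$-equivariant cohomology.
\end{prop}

\begin{proof}
Let $\tilde{\Rep}$ be the space of points $(k_0,\kk)\in\Rep_c$ equipped with
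an ordered triple $(\ell_1,\ell_2,\ell_3)$ of orthogonal eigenlines of $k_0$.
The group $T_2\rtimes W$ acts on it: $W$ permutes the lines, and
$\diag(\epsilon_1,\epsilon_2,\epsilon_3)\in T_2$ multiplies $k_0$ by
$\epsilon_i$ on $\ell_i$. Put $\epsilon:=\diag(-1,-1,1)$, and let $\lambda$
be the eigenvalue of $k_0^{-1}$ on $\ell_3$. Each of the following maps is
invariant under the group $\Gamma$ written beside it.
$$
\begin{array}{l|l|l|l}
\text{map}&\text{value}&\Gamma&\text{operator}\\ \hline
\tilde{\Rep}\rightarrow\Rep_c&(k_0,\kk)&W&k_0\\
\tilde{\Rep}\rightarrow K^g&\kk&T_2\rtimes W&\mu(\kk)\\
\tilde{\Rep}\rightarrow\hat{E}&(\kk,\ell_3,\lambda)&
\langle\epsilon,\tau\rangle&\mu(\kk)\text{ on }\ell_3^{\perp}
\end{array}
$$
Given $\kk$ and three orthogonal eigenlines of $\mu(\kk)$, there are four
choices of $k_0$, and they form a $T_2$-orbit. If $\lambda$ is also given
there are two, exchanged by $\epsilon$. So in each row, a fibre modulo
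$\Gamma$ is the space of unordered orthogonal decompositions into eigenlines
of the listed operator. This space is a point, $\R P^2$, or $(K/T)/W$. All
three have the cohomology of a point; the last has Euler characteristic one
and no odd cohomology. By (A), the cohomology of each target is $V^{\Gamma}$,
where $V:=H^*(\tilde{\Rep})$.

Write $V=V_0\oplus V_1\oplus V_2\oplus V_3$, where $T_2$ acts trivially on
$V_0$ and through its $i$th diagonal entry on $V_i$ for $i=1,2,3$. The group
$W$ permutes $V_1,V_2,V_3$ transitively, so projection to $V_0\oplus V_3$
gives
$$H^*(\Rep_c)=V^W\cong V_0^W\oplus V_3^{\tau}.$$
The other two rows give $H^*(K^g)=V_0^W$ and
$H^*(\hat{E})=V_0^{\tau}\oplus V_3^{\tau}$. The deck transformation of
$\hat{E}$ is covered by $\diag(1,-1,-1)$, which acts by $+1$ on $V_0$ and by
$-1$ on $V_3$. Hence $H^*(E;u)=V_3^{\tau}$. All maps and finite group actions
above commute with $Z_K(c)$, so the same argument applies equivariantly.
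\end{proof}

\subsection{The case of a single square}

For unit vectors $v,w\in\C^3$, define
$$Y(v,w):=\{k\in K~|~k^2v\in\C w\},$$
and define $u:Y(v,w)\rightarrow U(1)$ by $k^2v=u(k)w$. We describe $k$ by
means of the intermediate vector $x:=kv\in S^5$. Since $k$ carries the pair
$(v,x)$ to the pair $(x,uw)$, we have
\begin{equation}\label{gram}
\langle x,v\rangle=\langle uw,x\rangle,
\end{equation}
where the Hermitian product is linear in its first argument. Conversely,
suppose that $(u,x)\in U(1)\times S^5$ satisfies (\ref{gram}) and that
$x\notin\C v$. Then the two pairs have the same nonsingular Gram matrix. So
exactly one $k\in SU(3)$ carries the first to the second, and it depends
continuously on $(u,x)$. Thus $k\mapsto(u,x)$ is a homeomorphism
\begin{equation}\label{param}
\{k\in Y(v,w)~|~kv\notin\C v\}\cong
\{(u,x)\in U(1)\times S^5~|~x\notin\C v,\ (\ref{gram})\text{ holds}\}.
\end{equation}
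The point is that (\ref{gram}) is $\R$-linear in $x$.

\begin{lem}\label{vanish}
If $\C v\neq\C w$, then $H^*(Y(v,w);u)=0$.
\end{lem}

\begin{proof}
A unit vector $x\in\C v$ has $|\langle x,v\rangle|=1$ and
$|\langle uw,x\rangle|<1$, so it cannot satisfy (\ref{gram}). By
(\ref{param}), $Y(v,w)$ is therefore the set of unit vectors in the kernel of
the map of real vector bundles
$$U(1)\times\C^3\rightarrow U(1)\times\C,\qquad
(u,x)\mapsto\big(u,\langle x,v\rangle-\langle uw,x\rangle\big).$$
This map is surjective, because for each $u$ its restriction to $v^{\perp}$
is conjugate-linear and nonzero. Its kernel is an orientable rank four bundle
over a circle, hence trivial. So $Y(v,w)\cong U(1)\times S^3$ with $u$ the
first projection, and (B) applies.
\end{proof}

It remains to consider $Y:=Y(e,e)=\{k\in K~|~k^2\in L\}$.

\begin{lem}\label{mobius}
$P_t(Y;u)\leq t^3+2t^4+t^5$.
\end{lem}

\begin{proof}
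Write $x=ke=(x',z)\in\C^2\times\C$. Equation (\ref{gram}) becomes
$z=u\bar{z}$, so $k\mapsto(u,z)$ defines a map
$$\rho:Y\rightarrow M:=\{(u,z)\in U(1)\times\C~|~z=u\bar{z},\ |z|\leq1\}.$$
The space $M$ is a M\"obius band: over $u=\lambda^2$ it consists of the
segment from $-\lambda$ to $\lambda$. It deformation retracts onto
$U(1)\times\{0\}$, so $H^*(M;u)=0$ by (B). Consequently the coboundary
\begin{equation}\label{cob}
H^*(\partial M;u)\rightarrow H^{*+1}(M,\partial M;u)
\end{equation}
is an isomorphism. On the circle $\partial M=\{|z|=1\}$ we have $u=z^2$, so
$P_t(\partial M;u)=1+t$ and $P_t(M,\partial M;u)=t+t^2$.

The map $\rho$ is a trivial $S^3$-bundle over both the boundary and the
interior of $M$. Indeed $\rho^{-1}(\partial M)=L\cong\partial M\times SU(2)$,
while (\ref{param}) gives $Y\setminus L\cong(M\setminus\partial M)\times S^3$
with second coordinate $x'/|x'|$. Since relative cohomology is the compactly
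supported cohomology of the complement,
$$P_t(L;u)=(1+t)(1+t^3),\qquad P_t(Y,L;u)=(t+t^2)(1+t^3),$$
and in both cases $\rho^*$ is an isomorphism in degrees at most two. By
(\ref{cob}) and naturality, the terms $1+t$ and $t+t^2$ cancel in the long
exact sequence of $(Y,L)$. What is left is $t^3(1+t)+t^3(t+t^2)$.
\end{proof}

\subsection{Proving Theorem \ref{punctured}}\label{proving}

Consider the closed subset
$$E':=\{(\kk,\ell)\in K^g\times F_c~|~k_j^2\ell=\ell\text{ for }
j=1,\dots,g\}\subseteq E.$$

\begin{prop}\label{separate}
Restriction $H^*(E;u)\rightarrow H^*(E';u)$ is an isomorphism.
\end{prop}

\begin{proof}
To $(\kk,\ell)\in E$ attach the lines $m_g:=c^{-1}\ell$ and
$m_{j-1}:=k_j^2m_j$ for $j=g,\dots,1$. Then $m_0=\mu(\kk)\ell=\ell$. This
defines a map $\rho:E\rightarrow(\C P^2)^{g+1}$, and $E'$ is the preimage of
the diagonal $\{m_0=\dots=m_g\}$.

Take $(m_0,\dots,m_g)$ in the image of $\rho$, and choose unit vectors
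$v_j\in m_j$ with $v_g=c^{-1}v_0$. The fibre over this point is
$$Y(v_1,v_0)\times Y(v_2,v_1)\times\dots\times Y(v_g,v_{g-1}).$$
If $k_j^2v_j=u_jv_{j-1}$, then $\mu(\kk)v_0=u_1\cdots u_gv_0$, so
$u=u_1\cdots u_g$ on the fibre. Away from the diagonal some
$m_j\neq m_{j-1}$, and the twisted cohomology of the fibre vanishes by
Lemma \ref{vanish} and the K\"unneth isomorphism. Now apply (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{punctured}]
The projection $E'\rightarrow F_c$ is the restriction to $F_c$ of the bundle
$K\times_LY^g\rightarrow\C P^2$. On each fibre, $u$ is a constant multiple of
$u_1\cdots u_g$. The components of $F_c$ are simply connected, so the Serre
spectral sequence and Lemma \ref{mobius} give
\begin{equation}\label{serre}
P_t(E';u)\leq P_t(F_c)P_t(Y;u)^g\leq P_t(F_c)(t^3+2t^4+t^5)^g.
\end{equation}
Since $P_t(K)=(1+t^3)(1+t^5)$, Propositions \ref{split} and \ref{separate}
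yield
\begin{equation}\label{bound}
P_t(\Rep_c)\leq(1+t^3+t^5+t^8)^g+P_t(F_c)(t^3+2t^4+t^5)^g.
\end{equation}
At $t=1$ the right side is $4^g+3\cdot4^g$, which equals
$\dim H^*(\Rep_c^T)$ by (\ref{fixed}). By (D), equality holds in
(\ref{bound}) and (\ref{serre}), and $\Rep_c$ is equivariantly formal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
When $c$ has distinct eigenvalues, Theorem \ref{punctured} gives
$P_t(\Rep_c)=P_t(K)^g+3(t^3+2t^4+t^5)^g$. This agrees with the series found
for the global sections of the GKM-sheaf in \cite[\S 4.3]{gkm}.
\end{rmk}

\section{Cup product calculations}

In this section $c=\id$. By (D), the ring $H_K^*(\Rep)$ embeds in
$H_T^*(\Rep^T)$, and we determine the image.

\subsection{Statement}

Let $A:=H^*(BT)$. A character $x$ of $T$ defines classes $x\in H^2(BT)$ and
$dx\in H^1(T)$. In this way $\Omega:=H_T^*(T)=A\otimes H^*(T)$ becomes the
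algebra of polynomial differential forms on $\lie{t}=Lie(T)\otimes\C$. Put
$\Omega_g:=H_T^*(T^g)=\Omega\otimes_A\dots\otimes_A\Omega$. Let
$\chi_i:\Rep^T\rightarrow\{\pm1\}$ be the $i$th diagonal entry of
$k_0k_1\cdots k_g$. By (\ref{fixed}),
$$H_T^*(\Rep^T)=\Omega_g\oplus\chi_1\Omega_g\oplus\chi_2\Omega_g\oplus
\chi_3\Omega_g,\qquad\chi_i^2=\chi_1\chi_2\chi_3=1.$$
The group $W$ acts on $\Omega_g$ in the standard way and permutes the
$\chi_i$.

For $i=1,2$ let $x_i$ be the root $h\mapsto h_{ii}/h_{33}$, and set
$p:=x_1+x_2$ and $q:=x_1x_2$. Then $B:=H^*(BL)=A^{\tau}=\C[p,q]$. Write
$H^*(BK)=A^W=\C[f_2,f_3]$ with $f_2,f_3$ homogeneous. For any compact
connected group $G$ acting on itself by conjugation, restriction identifies
$H_G^*(G)$ with the Weyl invariants in $H_T^*(T)$ \cite[\S 4]{commuting}. By
Solomon's theorem \cite{solomon}, these form the free graded commutative
algebra on the basic invariant polynomials and their differentials. Thus
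\begin{equation}\label{sol}
H_K^*(K)=A^W\otimes\wedge(df_2,df_3),\qquad H_L^*(L)=B\otimes\wedge(dp,dq).
\end{equation}
Define two subspaces of $\Omega_g$:
\begin{align*}
J_g&:=A^W\text{-span of the }\omega_1\otimes\dots\otimes\omega_g
\text{ with all }\omega_j\in\{1,\ df_2,\ df_3,\ df_2\,df_3\},\\
I_g&:=B\text{-span of the }\omega_1\otimes\dots\otimes\omega_g
\text{ with all }\omega_j\in\{dq,\ q,\ dp\,dq,\ q\,dp\}.
\end{align*}
Note that $I_1$ is the ideal $(q,dq)$ of $H_L^*(L)$. It is free over $B$ on
generators of degrees $3,4,4,5$.

\begin{thm}\label{ring}
Restriction to $\Rep^T$ is an isomorphism from $H_K^*(\Rep)$ onto the subring
$$\Big\{a+\sum_{\gamma\in C_3}\gamma(\chi_3b)~\Big|~a\in J_g,\ b\in I_g\Big\}
\subseteq H_T^*(\Rep^T),$$
where $C_3\subset W$ is the subgroup of order three.
\end{thm}

\begin{rmk}
This is the ring obtained in \cite[\S 4.3]{gkm}. In our notation, the four
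generators listed there are $q$, $dp\,dq$, $dq$ and $2q\,dp-p\,dq$, which
form another $B$-basis of $I_1$.
\end{rmk}

\subsection{Proving Theorem \ref{ring}}

Over $L\subset Y$, the double cover $\hat{Y}$ has the $L$-equivariant section
$s(k):=(k,k_{33})$. It induces a $B$-linear map
$s^*:H_L^*(Y;u)\rightarrow H_L^*(L)$.

\begin{lem}\label{ideal}
The image of $s^*$ is contained in $I_1$.
\end{lem}

\begin{proof}
Let $S:=\{\diag(\nu^{-2},\nu,\nu)~|~\nu\in U(1)\}$ be the kernel of $x_2$.
The restriction $H_L^*(L)\rightarrow H_S^*(S)$ kills $q$ and $dq$, and sends
$p$ and $dp$ to free generators. Its kernel is therefore $I_1$. It suffices
to show that $s|_S$ and $\sigma\circ s|_S$ are $S$-equivariantly homotopic,
since then every class with $\sigma^*y=-y$ restricts to zero in $H_S^*(S)$.

The subgroup $1\times SU(2)\subset K$ commutes with $S$. Join $(\id,1)$ to
$(\id,-1)$ by a path $(k_r,\lambda_r)$ in $\hat{Y}$ with
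$k_r\in1\times SU(2)$, as follows.
\begin{itemize}
\item Follow $(\diag(1,\bar{\nu},\nu),\nu)$ from $\nu=1$ to $\nu=i$.
\item Keeping $\lambda=i$, move from $\diag(1,-i,i)$ to $\diag(1,i,-i)$
within their conjugacy class in $1\times SU(2)$. On this class $k^2e=-e$.
\item Follow $(\diag(1,\bar{\nu},\nu),-\nu)$ from $\nu=-i$ to $\nu=1$.
\end{itemize}
The maps $S\rightarrow\hat{Y}$, $h\mapsto(hk_r,h_{33}\lambda_r)$, take values
in the $S$-fixed points and form the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
First take $g=1$, so that $E=E'=K\times_LY$. By (D) and
Proposition \ref{split}, $H_L^*(Y;u)=H_K^*(E;u)$ surjects onto $H^*(E;u)$.
Equality in (\ref{serre}) shows that $H^*(E;u)$ surjects onto $H^*(Y;u)$, and
that $P_t(Y;u)=t^3+2t^4+t^5$. By Leray-Hirsch, $H_L^*(Y;u)$ is free over $B$
on generators of degrees $3,4,4,5$. For any $g$,
Proposition \ref{separate} and Leray-Hirsch now give
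\begin{equation}\label{power}
H_K^*(E;u)\cong H_L^*(Y^g;u)\cong H_L^*(Y;u)\otimes_B\dots\otimes_BH_L^*(Y;u).
\end{equation}

Next we follow the splitting of Proposition \ref{split} to the fixed points.
The inclusion of $\Rep^T$ lifts to a map
$\iota:\Rep^T\rightarrow\tilde{\Rep}$ by taking the $\ell_i$ to be the
coordinate axes. This lift is equivariant for $T$, and also for $T_2$, which
acts on $\Rep^T$ by multiplying $k_0$. Let $\xi\in H_K^*(\Rep)$ pull back to
$\xi_0+\xi_1+\xi_2+\xi_3$ on $\tilde{\Rep}$, decomposed by characters of $T_2$
as before. Then $\iota^*\xi_0\in\Omega_g$ and $\iota^*\xi_i\in\chi_i\Omega_g$
for $i=1,2,3$. Since $\xi|_{\Rep^T}$ is $W$-invariant,
\begin{equation}\label{restrict}
\xi|_{\Rep^T}=\iota^*\xi_0+\sum_{\gamma\in C_3}\gamma(\iota^*\xi_3).
\end{equation}
Here $(\xi_0,\xi_3)$ ranges over all of $H_K^*(K^g)\oplus H_K^*(E;u)$. The
class $\iota^*\xi_0$ is the restriction of $\xi_0$ to $T^g$, so it ranges over
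$J_g$ by (\ref{sol}) and the K\"unneth theorem.

The composite $\Rep^T\rightarrow\tilde{\Rep}\rightarrow\hat{E}$ sends
$(k_0,\kk)$ to $(\kk,\C e,\lambda)$, where
$$\lambda=(k_0)_{33}^{-1}=\chi_3\cdot(k_1)_{33}\cdots(k_g)_{33}.$$
Where $\chi_3=1$, this is the product of $g$ copies of the section $s$. Where
$\chi_3=-1$, it is that product followed by $\sigma$. In terms of
(\ref{power}), therefore,
\begin{equation}\label{product}
\iota^*(y_1\otimes\dots\otimes y_g)=\chi_3\cdot s^*y_1\otimes\dots\otimes s^*y_g.
\end{equation}

For $g=1$, equations (\ref{restrict}) and (\ref{product}) show that $s^*$ is
injective, because $\xi\mapsto\xi|_{\Rep^T}$ is. By Lemma \ref{ideal}, $s^*$
embeds $H_L^*(Y;u)$ in $I_1$. These two modules have the same Poincar\'e
series, so the image is all of $I_1$. For any $g$, it follows from
(\ref{product}) that $\iota^*\xi_3$ ranges over $\chi_3I_g$, and
(\ref{restrict}) gives the theorem.
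\end{proof}

\begin{thebibliography}{Bai09b}

\bibitem[Bai07]{commuting} T. Baird, \emph{Cohomology of the space of
commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol.
\textbf{7} (2007), 737--754. arXiv:math/0610761.

\bibitem[Bai08]{su2} T. Baird, \emph{The moduli space of flat
$SU(2)$-bundles over a nonorientable surface}, arXiv:0806.1975.

\bibitem[Bai09a]{klein} T. Baird, \emph{Moduli of flat $SU(3)$-bundles over a
Klein bottle}, arXiv:0901.1604.

\bibitem[Bai09b]{anti} T. Baird, \emph{Antiperfection of Yang-Mills Morse
theory over a nonorientable surface}, arXiv:0902.4581.

\bibitem[Bai14]{gkm} T. Baird, \emph{GKM-sheaves and nonorientable surface
group representations}, J. Symplectic Geom. \textbf{12} (2014), no. 4,
867--921. arXiv:1008.1517.

\bibitem[Bor60]{borel} A. Borel, \emph{Seminar on transformation groups},
Ann. of Math. Studies 46, Princeton University Press, 1960.

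\bibitem[Bre97]{bredon} G. Bredon, \emph{Sheaf theory}, second edition,
Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[HL08]{hl} N.-K. Ho and C.-C. M. Liu, \emph{Anti-perfect Morse
stratification}, arXiv:0808.3974.

\bibitem[Sol63]{solomon} L. Solomon, \emph{Invariants of finite reflection
groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[Vog24]{vogel} J. Vogel, \emph{Cohomology of character stacks via
TQFTs}, arXiv:2406.19857.

\end{thebibliography}

\end{document}
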